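\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hypertexnames=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
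\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\NL}{NL}

\begin{document}

\title[Period maps and joint deformations of $(X,E)$]
{Period maps and joint deformations of Calabi--Yau manifolds
and holomorphic vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional Fujiki manifold with torsion canonical
bundle, or a $\p\bp$-manifold with trivial canonical bundle, and let $E$
be a holomorphic vector bundle on $X$. Zhang proved that $(X,E)$ is
unobstructed if $H^2(X,\End^0E)=0$, that is, if the component $\sigma_0$
of the semiregularity map is injective. We find a smaller obstruction
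space, valid for every $E$ and every $n$. In particular, injectivity of
$(\sigma_0,\sigma_{n-2})$ suffices, and semiregularity suffices on
holomorphic symplectic manifolds and on tori. The main step shows that
the period map in weights one and two is a submersion to a homogeneous
space.

The choice of components is optimal: in the Fujiki setting, injectivity
of any other $\sigma_p$ does not imply unobstructedness. Moreover, every
singularity defined over $\mathbb Q$ occurs, up to smooth factors, for a
simple semiregular bundle on a strict projective Calabi--Yau manifold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The Bogomolov--Tian--Todorov (BTT) theorem says that the Kuranishi space
$\Kur(X)$ of a compact K\"ahler manifold with trivial canonical bundle is
smooth. It remains true for $\p\bp$-manifolds; see
\cite[Theorem~3.3]{ACRT18}. These include the \textit{Fujiki manifolds},
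those bimeromorphic to compact K\"ahler manifolds \cite{DGMS75}.

We are concerned with the Kuranishi space $\Kur(X,E)$ of joint
deformations of $X$ and a holomorphic vector bundle $E$. For line bundles
on algebraic Calabi--Yau manifolds, its smoothness is due to Li--Pan
\cite{LP19} and Iacono--Manetti \cite{IM21}. Zhang recently obtained the
following extension, in which $\End^0E$ is the bundle of trace-free
endomorphisms.

\begin{theorem}[{\cite[Theorem~A]{Zha26}}]\label{zhang}
If $X$ is a Fujiki manifold with torsion canonical bundle and
$H^2(X,\End^0E)=0$, then $\Kur(X,E)$ is smooth.
\end{theorem}

Zhang also showed that the hypothesis on $E$ cannot simply be dropped.
It is, however, the strongest of a natural series of conditions. Put
$n=\dim X$ and let $\At(E)$ be the Atiyah class. The
\textit{semiregularity map} of Buchweitz--Flenner \cite{BF03}, which
extends that of Bloch \cite{Blo72}, has components
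$$
\sigma_p:H^2(X,\End E)\longrightarrow H^{p,p+2}(X),\qquad
\xi\longmapsto\tr\bigl(\At(E)^p\circ\xi\bigr),\qquad 0\le p\le n-2,
$$
where we omit the usual constants. The bundle is \textit{semiregular} if
$\bigcap_p\ker\sigma_p=0$. Since $\ker\sigma_0=H^2(X,\End^0E)$,
Theorem~\ref{zhang} uses only one component.

Our aim is to find out which other components can be used. By the
semiregularity theorem \cite{BF03,Pri24}, a semiregular bundle deforms
exactly over the Hodge locus of its Chern character. The problem is
therefore to decide which Hodge loci in $\Kur(X)$ are smooth.

\subsection{Main results}
We keep the terminology of \cite{Zha26}. Thus \textit{Calabi--Yau} means
compact and connected with $K_X$ torsion, \textit{$K$-trivial} means
$K_X\simeq\OO_X$, and \textit{strict} means $K$-trivial with
$H^i(X,\OO_X)=0$ for $0<i<n$. We assume $n\geq2$. Our hypothesis on $X$ is:
\begin{equation}\tag{$\star$}\label{star}
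\begin{gathered}
\text{there is a finite \'etale Galois cover $\nu:Y\to X$ such that}\\
\text{$Y$ is a connected $K$-trivial $\p\bp$-manifold.}
\end{gathered}
\end{equation}
Every Calabi--Yau Fujiki manifold satisfies \eqref{star}, because its
canonical cover is again Fujiki. So does every $K$-trivial
$\p\bp$-manifold.

Define a graded subalgebra $V$ of $H:=H^\bullet(Y,\C)$ as follows. If $Y$
has a holomorphic two-form of rank at least $n-1$, put $V:=H$. Otherwise
let $V$ be generated by $H^1$, $H^2$ and $H^{2n-2}$. Set
$$
\cK(E):=\Bigl\{\xi\in H^2(X,\End E)\ \Big|\
\int_Y\nu^*\sigma_p(\xi)\wedge v=0\ \text{ for all $p$ and all }v\in V\Bigr\}.
$$
Poincar\'e duality gives
\begin{equation}\label{inclusion}
\cK(E)\subset\ker\sigma_0\cap\ker\sigma_{n-2}\subset H^2(X,\End^0E).
\end{equation}
The obstructions to joint deformations lie in $H^2(X,A(E))$, where $A(E)$
is the Atiyah extension. Let $\iota:H^2(X,\End E)\to H^2(X,A(E))$ be the
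natural map. Our first result makes no assumption on the bundle.

\begin{bigthm}\label{A}
Let $X$ satisfy \eqref{star}, and let $E$ be any holomorphic vector
bundle on $X$. Then all obstructions to joint deformations of $(X,E)$ lie
in $\iota(\cK(E))$. Thus $\Kur(X,E)$ is defined in $H^1(X,A(E))$ by at most
$\dim\iota(\cK(E))$ equations, and it is smooth if $\cK(E)=0$.
\end{bigthm}

\begin{bigcor}\label{B}
Let $X$ satisfy \eqref{star}. Then $\Kur(X,E)$ is smooth in each of the
following cases:
\begin{enumerate}[(1)]
\item $\sigma_{n-2}$ is injective on $H^2(X,\End^0E)$;
\item $E$ is semiregular, and $Y$ has a holomorphic two-form of rank at
least $n-1$.
\end{enumerate}
\end{bigcor}

Case (1) contains Theorem~\ref{zhang}. Case (2) applies to all
holomorphic symplectic $\p\bp$-manifolds, to their products with complex
tori, and to finite \'etale Galois quotients of these.
Example~\ref{example} gives simple bundles to which Corollary~\ref{B}
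applies and Theorem~\ref{zhang} does not. We do not treat the weak
$\p\bp$-conditions of \cite[Theorem~B]{Zha26}.

\medskip
Theorem~\ref{A} rests on a statement about periods. Let $\Gamma$ be the
Galois group of $\nu$. Let $G$ be the identity component of the algebraic
group of graded algebra automorphisms of $H$ commuting with $\Gamma$. A
point $t\in\Kur(X)$ determines a deformation $Y_t$ of $Y$, and hence a
Hodge filtration $F_t^\bullet$ on $H$.

\begin{bigthm}\label{C}
Let $X$ satisfy \eqref{star}. Then $t\mapsto F^\bullet_t\cap V$ is a
holomorphic submersion from the germ $\Kur(X)$ to the $G$-orbit of the
flag $F^\bullet_0\cap V$. The Hodge locus in $\Kur(X)$ of every class in
$H^{1,1}(X)\oplus H^{n-1,n-1}(X)$ is smooth. If $V=H$, the same holds for
every class in $\bigoplus_kH^{k,k}(X)$.
\end{bigthm}

For tori and hyperk\"ahler manifolds this is classical: it follows from
the local Torelli theorem \cite{Bea83} and the Lie algebra action of
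Looijenga--Lunts and Verbitsky \cite{LL97,Ver96}.
Anthes--Cattaneo--Rollenske--Tomassini \cite[\S4]{ACRT18} identified the
weight-two period image for symplectic $\p\bp$-manifolds with
$h^{2,0}=1$. The general case cannot be reduced to these through the
Beauville--Bogomolov decomposition, which fails for $\p\bp$-manifolds
\cite[\S2]{ACRT18}.

\medskip
One might hope that semiregularity is always enough. It is not. Call two
analytic germs \textit{smoothly equivalent} if they become isomorphic
after multiplication by smooth germs.

\begin{bigthm}\label{D}\leavevmode
\begin{enumerate}[(1)]
\item For every $n\geq5$ there are a strict projective Calabi--Yau
$n$-fold $X$ and a vector bundle $E$, slope-stable for some polarization,
such that each of $\sigma_1,\dots,\sigma_{n-3}$ is injective and
$\Kur(X,E)$ is singular.
\item There are a projective fourfold $X$ with $K_X$ of order two and a
simple bundle $E$ such that $\sigma_1$ is injective and $\Kur(X,E)$ is
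singular.
\item The germ of any scheme of finite type over $\mathbb Q$ at a complex
point is smoothly equivalent to $\Kur(X,E)$ for some simple semiregular
bundle $E$ on some strict projective Calabi--Yau manifold $X$.
\end{enumerate}
\end{bigthm}

In these examples both $\Kur(X)$ and the space $\Kur_X(E)$ of deformations
of $E$ with $X$ fixed are smooth. In the obstructed pairs of \cite{Zha26},
by contrast, $\Kur_X(E)$ is already singular. Corollary~\ref{B}(1) and
Theorem~\ref{D}(1),(2) together answer our question in every dimension.

\begin{bigcor}
Let $n\geq2$ and $I\subset\{0,\dots,n-2\}$. Theorem~\ref{zhang} remains
true in dimension $n$ with its hypothesis on $E$ replaced by the
injectivity of $(\sigma_p)_{p\in I}$ if and only if $I\subset\{0,n-2\}$.
\end{bigcor}

\subsection{Proof strategies for Theorems A, C and D}
Contraction with a Kodaira--Spencer class is a derivation of $H$ of type
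$(-1,1)$. The key point is a converse: on $V$, every derivation of this
type is such a contraction, and every derivation of type $(-j,j)$ with
$j\geq2$ vanishes (Lemma~\ref{key}). The period map is therefore a
submersion to a $G$-orbit. Hodge loci are then preimages of orbits of
stabilizers, so they are smooth. Lifting $X$ inside such a locus forces
the obstruction of the bundle into $\cK(E)$.

For Theorem~\ref{D}, we embed $S\times\PP^k$ in a Calabi--Yau manifold,
where $S$ is a surface carrying a line bundle with singular
Noether--Lefschetz locus. The direct image of this line bundle is
semiregular. We pass to a vector bundle by taking kernels of evaluation
maps, as in \cite[\S8]{JS12} and \cite[\S5]{Zha26}.

Section~\ref{sec2} recalls the link between joint deformations and Hodge
loci. Section~\ref{sec3} proves the positive results, and
Section~\ref{sec4} proves Theorem~\ref{D}.

\section{Joint deformations of $(X,E)$ and Hodge loci}\label{sec2}

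\subsection{Hodge filtrations}
Let $X$ be a $\p\bp$-manifold. Representing classes by $d$-closed forms
of pure type identifies the algebra $H^\bullet(X,\C)$ with
$\bigoplus H^q(X,\Omega^p_X)$, and $\overline{H^{p,q}}=H^{q,p}$. For
$\varphi\in H^1(X,T_X)$, the contraction $i_\varphi=\varphi\lrcorner$ is a
derivation of this algebra which maps $H^{p,q}$ to $H^{p-1,q+1}$.

Let $\{X_t\}$ be a deformation of $X$ over a small ball $B$. Then every
$X_t$ is a $\p\bp$-manifold, with the same Hodge numbers
\cite[Proposition~3.1]{ACRT18}. The Hodge filtrations form holomorphic
subbundles $F^p$ of $H^\bullet(X,\C)\times B$, compatible with base change.
The derivative of $F^p$ at $0$ in a direction with Kodaira--Spencer class
$\varphi$ is induced, up to sign, by $i_\varphi$. See \cite{Del68} and
\cite[I, Chapter~10]{Voi03}; the proofs use only the $E_1$-degeneration of
the Fr\"olicher spectral sequence.

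For $w=\sum w_k\in\bigoplus H^{k,k}(X)$, the \textit{Hodge locus}
$Z(w)\subset B$ is the zero locus of the sections $w_k$ of
$H^{2k}/F^k$. It is a possibly non-reduced analytic subspace, always
considered as a germ at $0$.

If $X$ satisfies \eqref{star}, averaging over $\Gamma$ shows that $X$ is a
$\p\bp$-manifold and that $H^2(X,T_X)\to H^2(Y,T_Y)$ is injective.
Obstruction classes are compatible with this map. Hence $\Kur(X)$ is
smooth by the BTT theorem for $Y$.

\subsection{Semiregularity}
Let $0\to J\to R'\to R\to0$ be an extension of local Artin
$\C$-algebras with $\mathfrak m_{R'}J=0$. A morphism $b':\Spec R'\to(B,0)$
gives deformations $X_R\subset X_{R'}$ of $X$. The next lemma is a
Dolbeault form of the semiregularity theorem \cite{BF03,Pri24}; see also
\cite{BLM23}. We include a proof because $X$ need not be algebraic.

\begin{lemma}\label{semireg}
Let $E_R$ be a deformation of $E$ on $X_R$. There is a class
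$o\in H^2(X,\End E)\otimes J$ with the following properties:
\begin{enumerate}[(i)]
\item $E_R$ extends to $X_{R'}$ if and only if $o=0$;
\item $\iota(o)$ is the obstruction to lifting the pair $(X_R,E_R)$ to $R'$;
\item for every $p\geq0$ there is a universal constant $\kappa_p\neq0$ with
$$
\ch_{p+1}(E)\otimes1\equiv\kappa_p\,\sigma_p(o)\pmod{b'^*F^{p+1}}
\quad\text{in }H^{2p+2}(X,\C)\otimes R'.
$$
\end{enumerate}
In particular (take $J=0$), the map $\Spec R\to B$ factors through
$Z(\ch E)$.
\end{lemma}

\begin{proof}
We use the description of deformations of pairs in \cite{CS16}. Represent
$X_{R'}$ by an integrable Beltrami differential
$\varphi=\sum\varphi^i\p/\p z^i$ with coefficients in $\mathfrak m_{R'}$.
Let $\cI\subset A^\bullet(X)\otimes R'$ be the differential ideal
generated locally by the forms $dz^i+\varphi^i$. Then
$$
A^\bullet(X)\otimes R'=\cI\oplus\bigl(A^{0,\bullet}(X)\otimes R'\bigr).
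$$
The complex $\cI^p$ computes the hypercohomology of
$\Omega^{\geq p}_{X_{R'}/R'}$. Hence closed forms in $\cI^p$ have their
classes in $b'^*F^p$.

Let $\nabla=\nabla^{1,0}+\bp_E$ be a Chern connection on $E$, with
curvature $\Theta$. Choose $a\in A^{0,1}(X,\End E)\otimes\mathfrak m_{R'}$
such that $\overline D=\bp_E-\varphi\lrcorner\nabla^{1,0}+a$ defines $E_R$
modulo $J$. The connection $\nabla+a$ induces $\overline D$ modulo $\cI$.
Its curvature is therefore $\Theta_1+\theta$, where $\Theta_1$ has
coefficients in $\cI$ and
$$
\theta=\overline D^2\in A^{0,2}(X,\End E)\otimes J .
$$
The form $\theta$ is $\bp$-closed by the Bianchi identity. Put
$o=[\theta]$. Replacing $a$ by $a+a'$, with
$a'\in A^{0,1}(X,\End E)\otimes J$, adds $\bp a'$ to $\theta$. This gives
(i). Since $\varphi$ is integrable, $(\theta,0)$ is the defect of
$(a,\varphi)$ in the Maurer--Cartan equation of the pair. This gives (ii).

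As $\mathfrak m_{R'}J=0$, we have
$$
\tr(\Theta_1+\theta)^{p+1}=\tr\Theta_1^{p+1}+(p+1)\tr(\Theta^p\theta).
$$
By Chern--Weil theory, the left side is closed and cohomologous to
$\tr\Theta^{p+1}$. The $\p\bp$-lemma lets us write
$\tr(\Theta^p\theta)=\tau+\bp u=\tau+du-\p u$, where $\tau$ is $d$-closed of
type $(p,p+2)$ and $u\in A^{p,p+1}(X)\otimes J$. Both
$\tr\Theta_1^{p+1}$ and $\p u$ lie in $\cI^{p+1}$, and
$[\tau]=\sigma_p(o)$. This proves (iii).
\end{proof}

\begin{proposition}\label{equiv}
Let $X$ satisfy \eqref{star}, and let $E$ be semiregular. Then
$\Kur_X(E)$ is smooth, and $\Kur(X,E)$ is smoothly equivalent to
$Z(\ch E)\subset\Kur(X)$.
\end{proposition}

\begin{proof}
Take $B=\Kur(X)$. Let $\mathcal D(R)$ be the set of isomorphism classes of
pairs consisting of a map $b:\Spec R\to(B,0)$ and a deformation of $E$ on
the induced $X_R$. By Schlessinger's criterion \cite{Sch68}, $\mathcal D$
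has a hull. Lemma~\ref{semireg} gives a morphism $\mathcal D\to Z(\ch E)$.
If $b'$ factors through $Z(\ch E)$, then (iii) gives
$$
\sigma_p(o)\in b'^*F^{p+1}\cap(H^{p,p+2}\otimes J)=0
$$
for all $p$, so $o=0$. Hence this morphism is smooth, and so is its fibre,
the deformation functor of $E$ with $X$ fixed.

The morphism $\mathcal D\to\Def(X,E)$ is also smooth, since the lifts of
$b$ and the liftings of $X_R$ are compatible torsors under
$H^1(X,T_X)\otimes J$. The hull of $\mathcal D$ is thus a power series ring
over the completed local rings of both $\Kur(X,E)$ and $Z(\ch E)$.
Formally isomorphic analytic germs are isomorphic by Artin approximation.
\end{proof}

\section{Theorems A, C and Corollary B: proofs and related examples}\label{sec3}

\subsection{Derivations of the cohomology algebra}
Let $Y$ be a connected $K$-trivial $\p\bp$-manifold of dimension $n$, with
holomorphic volume form $\Omega$. Multiplication by $\Omega$ is an
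isomorphism $H^{0,q}\to H^{n,q}$. By Serre duality, the product
$H^{0,p}\times H^{0,n-p}\to H^{0,n}$ is therefore a perfect pairing.
Conjugating, as in \cite[\S2]{ACRT18}, we see that
\begin{equation}\label{perfect}
H^{p,0}\times H^{n-p,0}\longrightarrow H^{n,0}=\C\,\Omega
\quad\text{is a perfect pairing.}
\end{equation}
A derivation of $H$ has \textit{type $(-j,j)$} if it maps each $H^{p,q}$
to $H^{p-j,q+j}$.

\begin{lemma}\label{key}
Let $\delta$ be a derivation of $H$ of type $(-j,j)$ with $j\geq1$. If
$j=1$, assume that $\delta\Omega=0$. Then $\delta$ vanishes on $V$.
\end{lemma}

\begin{proof}
We proceed in three steps.
\setcounter{step}{0}

\begin{step}
Every holomorphic two-form splits the cotangent bundle.
\end{step}
Let $0\neq\alpha\in H^{2,0}$, and let $m$ be maximal with $\alpha^m\neq0$.
By \eqref{perfect}, there is $\omega\in H^{n-2m,0}$ with
\begin{equation}\label{factor}
\alpha^m\wedge\omega=\Omega .
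\end{equation}
So $\alpha^m$ has no zeros, and $\alpha$ has constant rank $2m$. The image
$P$ of $\alpha:T_Y\to\Omega^1_Y$ is a subbundle of rank $2m$, and $\alpha$ is
a nondegenerate section of $\bigwedge^2P$. The holomorphic skew form
$$
(a,b)\longmapsto\alpha^{m-1}\wedge a\wedge b\wedge\omega\,/\,\Omega
$$
on $\Omega^1_Y$ is nondegenerate on $P$, by \eqref{factor}. If $Q$ is the
orthogonal complement of $P$, then $\Omega^1_Y=P\oplus Q$ holomorphically.

\begin{step}
$\delta$ vanishes on $H^1$, $H^2$ and $H^{2n-2}$.
\end{step}
For reasons of type, $\delta$ kills $H^{0,q}$, and it kills $H^{1,q}$ if
$j\geq2$. Let $j=1$ and $x\in H^{1,q}$. From $x\Omega=0$ we get
$(\delta x)\Omega=0$, so $\delta x=0$ in $H^{0,q+1}$.

Now take $\alpha$ as in Step 1 and put $\beta=\delta\alpha$. We may assume
$j\le2$. Applying $\delta$ to $\alpha^{m+1}=0$ gives
\begin{equation}\label{first}
\alpha^m\beta=0 .
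\end{equation}
If $j=2$, then $\beta\in H^{0,2}$ and $\Omega\beta=0$ by \eqref{factor}, so
$\beta=0$.

If $j=1$, then $\beta\in H^1(Y,P)\oplus H^1(Y,Q)$. Wedging with $\alpha^m$
kills $P$ and maps $Q$ isomorphically onto the direct summand
$\det P\otimes Q$ of $\Omega_Y^{2m+1}$. Thus \eqref{first} gives
$\beta\in H^1(Y,P)$. Applying $\delta$ to \eqref{factor} gives
$$
m\,\alpha^{m-1}\beta\,\omega+\alpha^m\,\delta\omega=0
\quad\text{in }H^1(Y,\Omega_Y^{n-1}).
$$
Project this identity to the direct summand
$\bigwedge^{2m-1}P\otimes\det Q$ of $\Omega_Y^{n-1}$. The second term
disappears. The first becomes the image of $\beta$ under the bundle map
$$
P\longrightarrow\textstyle\bigwedge^{2m-1}P\otimes\det Q,\qquad
b\longmapsto m\,\alpha^{m-1}\wedge b\wedge\omega_0,
$$
where $\omega_0$ is the component of $\omega$ in $\det Q$. This map is an
isomorphism, because $\alpha^m\wedge\omega_0=\Omega$. Hence $\beta=0$.

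Thus $\delta$ kills $H^1$ and $H^2$. It kills $H^{2n}=H^{n,n}$ for reasons
of type. For $x\in H^{2n-2}$ and $y\in H^2$ we get
$(\delta x)y=\delta(xy)=0$, so $\delta x=0$ by Poincar\'e duality.

\begin{step}
If some $\alpha\in H^{2,0}$ has rank at least $n-1$, then $\delta=0$.
\end{step}
Suppose first that $n=2m$. For $p\le m$, wedging with $\alpha^{m-p}$ is a
bundle isomorphism $\Omega^p_Y\to\Omega_Y^{2m-p}$. It therefore gives an
isomorphism $H^{p,q}\to H^{2m-p,q}$. By the resulting Lefschetz
decomposition, $H$ is generated as a $\C[\alpha]$-module by classes
$x\in H^{p,q}$ with $p\le m$ and $\alpha^{m-p+1}x=0$. Since
$\delta\alpha=0$, such a class satisfies $\alpha^{m-p+1}\delta x=0$. But
$\alpha^{m-p+j}$ is injective on $H^{p-j,q+j}$, and $j\geq1$. So
$\delta x=0$, and $\delta=0$.

If $n=2m+1$, then $\omega$ in \eqref{factor} is a one-form. On the product
of $Y$ with an elliptic curve, the form $\alpha+\omega\wedge dz$ is
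symplectic. By Step 2 it is killed by the derivation $\delta\otimes1$. The
preceding argument gives $\delta\otimes1=0$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
We prove a slightly more general smoothness statement, which is the one
needed for Theorem~\ref{A}.

\begin{proof}
Let $B=\Kur(X)$. The Lie algebra $\mathfrak g$ of $G$ consists of the
degree-preserving derivations of $H$ that commute with $\Gamma$. The
subalgebra $V$ is $G$-stable. Let $\mathcal M$ be the $G$-orbit of
$F_0^\bullet\cap V$ in the product of the flag varieties of the graded
pieces of $V$. It is a smooth locally closed subvariety.
\setcounter{step}{0}

\begin{step}
The period map takes values in $\mathcal M$.
\end{step}
For $z\in S^1$, let $h_t(z)$ act on $H^{p,q}(Y_t)$ by $z^{p-q}$. This is a
homomorphism $h_t:S^1\to G$, and it depends smoothly on $t$. Along a
smooth path in $B$ starting at $0$, the function
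$c(z)=\dot h(z)h(z)^{-1}\in\mathfrak g$ satisfies
$$
c(zz')=c(z)+h(z)\,c(z')\,h(z)^{-1}.
$$
Let $u\in\mathfrak g$ be the mean of $c$ over $S^1$. Averaging over $z'$
gives $\dot h(z)=[u,h(z)]$. If $g$ is the path in $G$ with $\dot g=ug$ and
$g(0)=1$, it follows that $h=g\,h_0\,g^{-1}$. Hence
$F^\bullet_t\cap V=g(F^\bullet_0\cap V)$ for some $g\in G$. In particular
these spaces have constant dimension, so they vary holomorphically. We
obtain a holomorphic map $\mathcal P:B\to\mathcal M$.

\begin{step}
$\mathcal P$ is a submersion at $0$.
\end{step}
Under $h_0$, the space $V$ is the sum of its Hodge components $V^{a,b}$.
Likewise every $\delta\in\mathfrak g$ is a sum of derivations
$\delta_j\in\mathfrak g$ of type $(-j,j)$. Those with $j\le0$ preserve
$F_0^\bullet$. Those with $j\geq2$ vanish on $V$ by Lemma~\ref{key}.

There is a unique $\varphi\in H^1(Y,T_Y)$ with
$\delta_1\Omega=\varphi\lrcorner\Omega$. The group $\Gamma$ commutes with
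$\delta_1$ and acts on $\Omega$ by a character. So $\varphi$ is
$\Gamma$-invariant, that is, $\varphi\in H^1(X,T_X)=T_0B$. Lemma~\ref{key},
applied to $\delta_1-i_\varphi$, shows that $\delta_1=i_\varphi$ on $V$. The
tangent vector to $\mathcal M$ defined by $\delta$ is therefore
$\pm d\mathcal P(\varphi)$. Every tangent vector arises from some $\delta$.

\begin{step}
Smoothness of the Hodge loci.
\end{step}
Let $w\in\bigoplus H^{k,k}(X)$, and define $\lambda\in V^*$ by
$\lambda(v)=\int_Y\nu^*w\wedge v$. It vanishes on $V^{a,b}$ for $a\neq b$.
Let $\mathcal Z\subset\mathcal M$ be the zero scheme of the restriction of
$\lambda$ to the vector bundle
$$
U:=\bigoplus_k F^{k+1}\cap V^{2k},
$$
and put $Z_V(w):=\mathcal P^{-1}(\mathcal Z)$. We claim that
\begin{equation}\label{ZV}
Z_V(w)\ \text{is smooth at }0 .
\end{equation}

The fibre $U_0$ is the sum of the $V^{a,b}$ with $a-b$ positive and even.
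The vector defined by $\delta\in\mathfrak g$ is tangent to $\mathcal Z$ if
and only if $\lambda\circ\delta$ vanishes on $U_0$. If $a-b=2j$, then
$\lambda\circ\delta=\lambda\circ\delta_j$ on $V^{a,b}$, while
$\lambda\circ\delta_j$ vanishes on the components with $a-b\neq2j$. So the
condition says that $\lambda\circ\delta_j=0$ for all $j\geq1$. Equivalently,
these $\delta_j$ lie in the Lie algebra of the stabilizer $G_\lambda$ of
$\lambda$.

The orbit $G_\lambda\cdot\mathcal P(0)$ is thus a smooth subvariety of
$\mathcal Z$ with the same Zariski tangent space at $\mathcal P(0)$. Hence
the two germs agree, and \eqref{ZV} follows from Step 2.

Finally, the annihilator of $F^{k+1}H^{2k}$ under Poincar\'e duality is
$F^{n-k}H^{2n-2k}$. Therefore $Z(w)\subset Z_V(w)$. Equality holds if $V=H$,
and also if $w$ has components only in degrees $2$ and $2n-2$.
\end{proof}

\subsection{Proofs of Theorem \ref{A} and Corollary \ref{B}}

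\begin{proof}[Proof of Theorem \ref{A}]
Let $(X_R,E_R)$ be a deformation of $(X,E)$, and let $R'\to R$ be a small
extension with kernel $J$. Choose $b:\Spec R\to\Kur(X)$ inducing $X_R$. By
Lemma~\ref{semireg}, $b$ factors through $Z(\ch E)\subset Z_V(\ch E)$. By
\eqref{ZV}, it extends to $b':\Spec R'\to Z_V(\ch E)$. Let $o$ be the class
that Lemma~\ref{semireg} attaches to $b'$.

Take $v\in V^{n-p,\,n-p-2}$ and extend it to a section $v'$ of
$b'^*(F^{n-p}\cap V^{2n-2p-2})$. Then $v'$ pairs to zero with
$\ch_{p+1}(E)$, by the definition of $Z_V$. It also pairs to zero with
$b'^*F^{p+1}$, because $F^{n+1}=0$. Lemma~\ref{semireg}(iii) now gives
$$
\int_Y\nu^*\sigma_p(o)\wedge v=0\quad\text{in }J .
$$
The other Hodge components of $V$ pair to zero with $\sigma_p(o)$ for
reasons of type. Hence $o\in\cK(E)\otimes J$. By Lemma~\ref{semireg}(ii), the
obstruction to lifting $(X_R,E_R)$ lies in $\iota(\cK(E))\otimes J$. The last
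assertion follows, since the dimension of a complete obstruction space
bounds the number of equations of the hull \cite{FM98}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
In case (1), $\cK(E)=0$ by \eqref{inclusion}. In case (2), $V=H$, so
$\cK(E)=\bigcap_p\ker\sigma_p=0$.
\end{proof}

\subsection{Examples}

\begin{example}\label{example}
Let $(A,\Theta)$ be a principally polarized abelian surface of Picard
number one, with $\theta=[\Theta]$. For $x\in\Theta$, the Serre construction
gives a vector bundle
$$
0\longrightarrow\OO_A\longrightarrow E_0\longrightarrow\cI_x(\Theta)
\longrightarrow0 .
$$
No line bundle of positive degree maps nontrivially to either end, so
$E_0$ is stable and simple. Since $\ch E_0=(2,\theta,0)$, Riemann--Roch
gives $h^1(\End E_0)=4$. Consider
$$
H^1(\OO_A)\oplus H^0(T_A)\longrightarrow H^1(\End E_0)\longrightarrow
H^{0,1}(A)\oplus H^{1,2}(A),
$$
where the first map is $(a,v)\mapsto a\cdot\mathrm{id}+v\lrcorner\At$ and the
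second is $\xi\mapsto(\tr\xi,\tr(\At\circ\xi))$. Up to normalization, the
composite is $(a,v)\mapsto(2a+v\lrcorner\theta,\ a\wedge\theta)$, which is
injective. So the second map is bijective.

Let $T$ be a complex torus of dimension $g\geq1$, and let $E$ be the
pull-back of $E_0$ to $X=A\times T$. By the K\"unneth formula, $E$ is simple,
$$
H^2(X,\End^0E)=H^1(\End^0E_0)\otimes H^1(\OO_T)\simeq\C^{2g},
$$
and $\sigma_1$ is injective on this space. Thus Corollary~\ref{B}(2)
applies for all $g$, and Corollary~\ref{B}(1) applies for $g=1$.
\end{example}

\begin{remark}
The nontrivial canonical bundle in Theorem~\ref{D}(2) is unavoidable. Let
$E$ be semiregular on a $K$-trivial $\p\bp$-fourfold $X$. If
$H^{2,0}(X)\neq0$, then \eqref{perfect} yields a two-form $\alpha$ with
$\alpha^2\neq0$, and Corollary~\ref{B}(2) applies. Otherwise $\sigma_0$ and
$\sigma_2$ vanish, so $\sigma_1$ is injective. Its Serre dual is the
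connecting map $\lrcorner\At(E):H^1(X,T_X)\to H^2(X,\End E)$, a fact
exploited by Bae--Kool--Park \cite[\S1.4]{BKP22}. This map is then
surjective, so $\iota=0$ and Theorem~\ref{A} applies.
\end{remark}

\section{Semiregular bundles with obstructed joint deformations}\label{sec4}

In this section all manifolds are projective. The maps $\sigma_p$ are
defined on $\Ext^2(\cG,\cG)$ for every coherent sheaf $\cG$, by the same
formula. We use the naturality of the Atiyah class, the graded symmetry of
the trace, and the compatibility of both with restriction to open sets
\cite{BF03}.

\subsection{From line bundles on surfaces to semiregular bundles}
Let $\pi:X\to T$ be a smooth morphism whose fibres are strict Calabi--Yau
manifolds of dimension at least three. Here $T$ is a point or an elliptic
curve. Then $K_X=\pi^*\eta$ for a line bundle $\eta$, which we assume to be
torsion, and $H^2(X,\OO_X)=0$.

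Let $i:D=S\times\PP^k\hookrightarrow X$ be a submanifold of codimension $e$,
flat over $T$, where $S$ is a connected surface and $1\le e\le k$. Assume:
\begin{enumerate}[(a)]
\item the normal bundle $N$ is a sum of line bundles of degrees
$-m_1,\dots,-m_e<0$ on $\PP^k$, and $H^1(D,N)=0$;
\item for some embedding $S\subset\PP^r$, the projection $D\to S$ extends
to a morphism $f$ from a Zariski neighbourhood of $D$ to $\PP^r$.
\end{enumerate}
Since $H^0(N)=H^1(N)=0$, the submanifold $D$ extends uniquely to a family
$D_t\subset X_t$ over $B=\Kur(X)$ \cite{Kod63}. Let $L$ be a line bundle on
$S$, and use the same letter for its pull-back to $D$. Let
$Z_D(L)\subset B$ be the Hodge locus of $\ell=c_1(L)$ in the family
$\{D_t\}$.

\begin{proposition}\label{transfer}
There is a simple vector bundle $E$ on $X$ such that $\sigma_p$ is
injective for each $e\le p\le k$, and $\Kur(X,E)$ is smoothly equivalent
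to $Z_D(L)$.
\end{proposition}

\begin{proof}
Put $\cF=i_*L$. This is a simple sheaf.
\setcounter{step}{0}

\begin{step}
Semiregularity of $\cF$.
\end{step}
We have $\mathcal Ext^j(\cF,\cF)=\bigwedge^jN$. By (a), the groups $H^0(N)$,
$H^1(N)$ and $H^0(\bigwedge^2N)$ vanish. The local-to-global spectral
sequence gives
$$
\Ext^2(\cF,\cF)=H^2(D,\OO_D)=H^2(S,\OO_S).
$$
Choose three hyperplanes of $\PP^r$ with no common point on $S$, and let
$U\supset S$ be the complement of their intersection. It is covered by three
affine open sets, so $H^3(U,\cI_S)=0$. Every $\xi\in H^2(S,\OO_S)$ therefore
lifts to some $\tilde\xi\in H^2(U,\OO_U)$. On $f^{-1}(U)$, the corresponding
element of $\Ext^2(\cF,\cF)$ is $f^*\tilde\xi\cdot\mathrm{id}$. It follows
that $i^*\sigma_p(\xi)$ is a nonzero constant times
$\xi\wedge i^*\ch_p(\cF)$.

If $\nu_1,\dots,\nu_e$ are the Chern classes of the summands of $N$, then
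\begin{equation}\label{selfint}
i^*\ch(\cF)=\exp(\ell)\prod_{j=1}^e\bigl(1-\exp(-\nu_j)\bigr).
\end{equation}
The class $\xi$ annihilates all $(1,1)$-classes from $S$. Writing $h$ for
the hyperplane class of $\PP^k$, we get
$$
\xi\wedge i^*\ch(\cF)=(-1)^e\,\xi\wedge\prod_{j=1}^e\bigl(\exp(m_jh)-1\bigr).
$$
The coefficient of $h^p$ in the product is positive for $p\geq e$. Hence
$\sigma_p$ is injective for $e\le p\le k$.

\begin{step}
$Z(\ch\cF)=Z_D(L)$ as analytic subspaces of $B$.
\end{step}
Cup products, $i_*$ and $i^*$ respect the Hodge filtrations over $B$, with
the usual shifts. The Chern classes of $N$ are Hodge classes on all of
$B$. The formula $\ch\cF=i_*(\exp(\ell)\td(N)^{-1})$ thus gives
$Z_D(L)\subset Z(\ch\cF)$.

Conversely, $i^*\ch_{e+1}(\cF)=c_e(N)(\ell-c_1(N)/2)$ by \eqref{selfint}. So
$c_e(N)\ell$ lies in $F^{e+1}$ over $Z(\ch\cF)$. Multiplication by $c_e(N)$
is a map of vector bundles
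$$
H^2(D,\C)/F^1\longrightarrow H^{2e+2}(D,\C)/F^{e+1}
$$
on $B$. At $0$ it sends $\xi$ to $\pm m_1\cdots m_e\,\xi h^e$, so it is split
injective near $0$. Therefore $\ell$ lies in $F^1$ over $Z(\ch\cF)$.

\begin{step}
Construction of the vector bundle.
\end{step}
Let $\cG$ be a simple sheaf which is flat over $T$ and not locally free.
Fix an ample line bundle $\OO_X(1)$. For $m\gg0$, the sheaf
$W=\pi_*\cG(m)$ is locally free, the higher direct images of $\cG(m)$
vanish, and evaluation gives an exact sequence
$$
0\longrightarrow\cG'\longrightarrow M\longrightarrow\cG\longrightarrow0,
\qquad M:=(\pi^*W)(-m).
$$
Let $\epsilon\in\Ext^1(\cG,\cG')$ be its class. We claim that $\cG'$ is
simple, that $\sigma_p$ is injective for $\cG'$ if it is for $\cG$, and that
$Z(\ch\cG')=Z(\ch\cG)$.

For every line bundle $\mu$ on $T$ and every $j$, the composite
$$
H^j(T,\End W\otimes\mu)\longrightarrow\Ext^j(M,M\otimes\pi^*\mu)
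\longrightarrow\Ext^j(M,\cG\otimes\pi^*\mu)
$$
is bijective. The first map is bijective for $j\le2$, since
$R^1\pi_*\OO_X=R^2\pi_*\OO_X=0$. Taking $\mu=\OO_T$ gives
\begin{equation}\label{ext1}
\Ext^j(M,M)\xrightarrow{\ \sim\ }\Ext^j(M,\cG)\quad(j=0,1),
\qquad\Ext^2(M,M)=0 .
\end{equation}
Taking $\mu=\eta$ and applying Serre duality shows that
$\Ext^j(\cG,M)\to\Ext^j(M,M)$ is injective for all $j$. Hence
\begin{equation}\label{ext2}
\Hom(M,M)\to\Hom(\cG',M)\ \text{is surjective},\qquad\Ext^2(\cG',M)=0 .
\end{equation}

By \eqref{ext2}, an endomorphism of $\cG'$ extends to $M$. The extension
induces a scalar on $\cG$, so it is a scalar by \eqref{ext1}. Thus $\cG'$ is
simple.

By \eqref{ext2} again, every element of $\Ext^2(\cG',\cG')$ has the form
$\epsilon\circ\gamma$ with $\gamma\in\Ext^1(\cG',\cG)$. We have
$\sigma_p(\epsilon\circ\gamma)=\pm\sigma_p(\gamma\circ\epsilon)$. Suppose that
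this class vanishes and that $\sigma_p$ is injective for $\cG$. Then
$\gamma\circ\epsilon=0$, so $\gamma$ comes from $\Ext^1(M,\cG)$. By
\eqref{ext1}, $\gamma$ factors through $M\to\cG$, and so
$\epsilon\circ\gamma=0$.

Finally, $\ch M$ is a polynomial in classes of degree two. These stay of
type $(1,1)$ on $B$, because $H^2(X,\OO_X)=0$. This proves the claim.

The sheaf $\cG'$ is again flat over $T$, and $\cF$ has projective dimension
$e$. Performing the construction $e$ times, starting from $\cF$, gives a
vector bundle $E$. Steps 1 and 2 and Proposition~\ref{equiv} complete the
proof.
\end{proof}

\subsection{Strict Calabi--Yau manifolds}
Let $S=\{f_1=\dots=f_c=0\}\subset\PP^r$ be a smooth complete intersection
surface, where $c=r-2$ and all the $f_i$ have degree $d$. Then
$K_S=\OO_S(e)$ with $e=cd-r-1$, and we assume $e\geq1$. Let $\mathcal Q$ be
the germ at $(f_i)$ of the space of $c$-tuples of forms of degree $d$. For
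a line bundle $L$ on $S$, let $\NL(L)\subset\mathcal Q$ be the Hodge locus of
$c_1(L)$.

\begin{lemma}\label{host}
For every $k\geq\max(2,e)$ there is a strict projective Calabi--Yau
manifold $X$ containing $D=S\times\PP^k$ in codimension $e$, such that
{\rm(a)} and {\rm(b)} hold and $Z_D(L)$ is smoothly equivalent to $\NL(L)$.
\end{lemma}

\begin{proof}
Choose $m_1,\dots,m_e\geq1$ with sum $k+1$. Let $P\to\PP^k$ be the bundle of
lines in $\OO^{r+1}\oplus\bigoplus_j\OO(-m_j)$, and put
$\zeta=c_1(\OO_P(1))$. The fibre coordinates $x_0,\dots,x_r$ have class
$\zeta$, and the remaining ones $y_j$ have class $\zeta-m_jh$. The bundle
$\OO_P(1)$ is globally generated, and $K_P=\OO_P(-cd)$.

Put $P_0=\{y_1=\dots=y_e=0\}=\PP^r\times\PP^k$. Define $X\subset P$ by the
equations
$$
f_i(x)+g_i=0\qquad(1\le i\le c),
$$
where the $g_i$ are general sections of $\OO_P(d)$ vanishing on $P_0$. By
Bertini's theorem, $X$ is smooth away from $P_0$. Since $S$ is smooth, $X$
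is smooth along $X\cap P_0=D$ and transverse to $P_0$. Adjunction gives
$K_X\simeq\OO_X$. The sheaves $\OO_P(-jd)$ with $0<j<c$ have no cohomology,
and $K_P$ has cohomology only in the top degree. So the Koszul complex
shows that $X$ is connected and strict. The normal bundle of $D$ is
$\bigoplus_j\OO_S(1)\boxtimes\OO(-m_j)$, which satisfies (a) because
$k\geq2$. The map $[x_0:\dots:x_r]$ gives (b).

Both $\NL(L)$ and $Z_D(L)$ are pulled back from $\Kur(D)$. It suffices to
show that the classifying maps from $\mathcal Q$ and $B$ are surjective on
tangent spaces; then $\Kur(D)$ is smooth and both maps are submersions.
As $H^1(\OO_S)=0$, we have $H^1(T_D)=H^1(T_S)$. By the Euler sequence,
$H^1(T_{\PP^r}|_S)$ is dual to the cokernel of
$H^0(\OO_S(e-1))^{r+1}\to H^0(\OO_S(e))$, which is zero. Hence every
first-order deformation of $D$ is obtained by varying the $f_i$. Such a
variation also deforms $X\supset D$. This proves both surjectivities.
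\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,{\rm(1)}]
We first find the surface and then prove stability.
\setcounter{step}{0}

\begin{step}
A quintic surface with singular Noether--Lefschetz locus.
\end{step}
Such quintics were found by Maclean \cite{Mac05}. We use a ``fake linear
cycle'' of the kind constructed by Duque Franco and Villaflor Loyola
\cite{DV23}, for which there is a short direct check. For distinct
$u_1,\dots,u_5$, put
$$
f=\prod_{i=1}^5(x-u_iy),\qquad g_i=\frac{f}{x-u_iy},\qquad
S_u=\{f+z(z^4+w^4)=0\}\subset\PP^3 .
$$
The smooth surface $S_u$ contains the lines $\Lambda_i=\{x-u_iy=z=0\}$. Let
$a=(1,2,3,4,5)$ and $L=\OO(\sum a_i\Lambda_i)$.

Let $\mathcal R$ be the Jacobian ring of $S_u$. By Griffiths' theory
\cite[II, Chapter~6]{Voi03}, the primitive part of $c_1(L)$ corresponds to
an element $\Pi\in\mathcal R_6$. The codimension of the tangent space to
$\NL(L)$ is the rank of $\Pi:\mathcal R_5\to\mathcal R_{11}$. By Macaulay
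duality, this is the rank of $\Pi:\mathcal R_1\to\mathcal R_7$.

A line $\{l_1=l_2=0\}$ on a surface $\{l_1q_1+l_2q_2=0\}$ corresponds, up to
a universal constant, to the Jacobian determinant of $(l_1,q_1,l_2,q_2)$
\cite[Theorem~1]{Vil22}. We may therefore take
$$
\Pi=\psi\,w^3,\qquad\psi=\sum_ia_i\psi_i,\qquad
\psi_i=\frac{u_if_x+f_y}{x-u_iy}.
$$
Euler's identity gives $y\psi_i=5g_i-f_x$. Hence, modulo $(f_x,f_y)$,
$$
y\psi\equiv5\sum a_ig_i,\qquad x\psi\equiv5\sum a_iu_ig_i .
$$
The $g_i$ form a basis of the binary quartics, with $f_x=\sum g_i$ and
$f_y=-\sum u_ig_i$. Also, $\mathcal R$ is the tensor product of the Jacobian
rings of $f$ and of $z^5+zw^4$. In the latter, $zw^3=0$ and $w^4\neq0$.
Thus $z\Pi=0$. In the cases considered below $x\psi\not\equiv0$, so $w\Pi$ is
nonzero, and it has a different bidegree from $x\Pi$ and $y\Pi$. The rank
is then
$$
\dim\bigl\langle(1)_i,\ (u_i)_i,\ (a_i)_i,\ (a_iu_i)_i\bigr\rangle-1,
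$$
where the span is taken in $\C^5$.

Take $u_i=a_i+ta_i^2$. By Vandermonde, the rank is $2$ for $t=0$ and $3$
for small $t\neq0$. All these surfaces lie in $\NL(L)$. So the dimension of
its tangent space is not locally constant, and $\NL(L)$ is singular at
$S:=S_a$.

\begin{step}
The bundle and its stability.
\end{step}
Apply Lemma~\ref{host} and Proposition~\ref{transfer} to $(S,L)$, with
$e=1$ and $k=n-3$. Only stability remains to be proved. The twist
$E'=E(m)$ is the kernel of $H^0(\cF(m))\otimes\OO_X\to\cF(m)$. Hence
$c_1(E')=-[D]$ and $H^0(E')=0$.

The system $|\OO_P(1)|$ contracts $D$ to a surface and embeds
$X\setminus D$. So $\zeta^{n-1}\cdot D=0$, while $\zeta^{n-1}\cdot D'\geq1$
for every other prime divisor $D'$. Polarize $X$ by the sum of $\zeta$ and
a rational ample class so small that $\deg D<1$. Then every nonzero
effective divisor has degree at least $\deg D$.

Let $\mathcal S\subset E'$ be a saturated, hence reflexive, subsheaf of rank
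$s$ with $0<s<\rk E'$. A suitable coordinate projection embeds $\mathcal S$
in $\OO_X^s$. So $c_1(\mathcal S)=-[\Delta]$, where $\Delta$ is the divisor of
the determinant. If $\Delta=0$, then $\mathcal S\simeq\OO_X^s$ by reflexivity,
which contradicts $H^0(E')=0$. Therefore
$$
\frac{\deg\mathcal S}{s}\le-\frac{\deg D}{s}<\frac{\deg E'}{\rk E'},
$$
and $E$ is slope-stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\,{\rm(3)}]
By Vakil's theorem \cite[Theorem~1.1, M1a]{Vak06}, the given germ is
smoothly equivalent to the germ of the Hilbert scheme at a smooth curve
$C\subset\PP^r$, and we may take $r\geq3$. We compare this germ with a
Noether--Lefschetz locus in the usual way; compare \cite{Dan14}.

For $d\gg0$, take $r-2$ general forms of degree $d$ vanishing on $C$. They
cut out a surface $S$, which is smooth away from $C$ by Bertini's theorem.
It is smooth along $C$ as well, because $r-2$ general sections of a
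globally generated bundle of rank $r-1$ on a curve are everywhere
independent. Put $L=\OO_S(C)$. Since $e\geq d-4$ is large and $S$ is a
complete intersection,
$$
H^1(S,L)^*=H^1\bigl(S,\OO_S(e)(-C)\bigr)=H^1(\PP^r,\cI_C(e))=0 .
$$

Let $\mathcal W$ be the germ of the scheme of pairs consisting of a
deformation of $C$ in $\PP^r$ and a point of $\mathcal Q$ vanishing on it.
For $d\gg0$ it is the germ of a vector bundle over the Hilbert scheme. By
Lemma~\ref{semireg}, the projection $\mathcal W\to\mathcal Q$ factors through
$\NL(L)$.

This map to $\NL(L)$ is smooth. Indeed, let $C_R\subset S_R$ be given,
together with a lift $S_{R'}$ in $\NL(L)$ over a small extension. The line
bundle $\OO(C_R)$ extends to $S_{R'}$ by Lemma~\ref{semireg}, since
$\sigma_0$ is bijective for line bundles. Its section extends because
$H^1(S,L)=0$. Thus $\NL(L)$ is smoothly equivalent to the given germ. Now
apply Lemma~\ref{host} and Proposition~\ref{transfer}.
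\end{proof}

\subsection{A fourfold with canonical bundle of order two}

\begin{proof}[Proof of Theorem \ref{D}\,{\rm(2)}]
Let $C=\{\Phi=0\}$ be the plane sextic with $\Phi=x^6+y^6+z^6$. For a cubic
form $q$, put $\omega_q=\Res(q\,\Omega_0/\Phi)$, where $\Omega_0$ generates
$H^0(K_{\PP^2}(3))$. Let $T$ be the elliptic curve $v^2=u^3-4$. In the
chart $z=1$, the formulas
$$
u=(xy)^{-2},\qquad v=(x^6-y^6)(xy)^{-3}
$$
define a map $\phi:C\to T$ with $\phi^*(du/v)=2\,dx/y^5$. This form is a
nonzero multiple of $\omega:=\omega_{z^3}$. Put $S=C\times T$, and let $L$ be
the line bundle of the graph of $\phi$.
\setcounter{step}{0}

\begin{step}
The fourfold and its deformations.
\end{step}
Let $\Sigma\to\PP^2$ be the K3 double cover branched along $C$, with
involution $\tau$, and let $A$ be an elliptic curve. Blow up
$\Sigma\times A$ along $C\times A[2]$ and divide by $(\tau,-1)$. The result
is a strict Calabi--Yau threefold $W$ \cite{Bor97,Voi93}. The involution
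$\jmath$ of $W$ induced by $(\tau,1)$ acts by $-1$ on $H^{3,0}(W)$. It fixes
pointwise the divisor $C\times(A/\pm1)=C\times\PP^1$.

Let $\widetilde T\to T$ be the \'etale double cover defined by a line bundle
$\eta$ of order two. Set
$$
X:=(W\times\widetilde T)/(\mathbb Z/2),
$$
where the generator acts by $\jmath$ and by the covering involution. Then
$\pi:X\to T$ has fibre $W$, and $K_X=\pi^*\eta$ has order two. The divisor
$D=C\times T\times\PP^1$ has normal bundle
$K_C\boxtimes\eta\boxtimes\OO(-2)$, which has no cohomology. This gives (a),
and the natural map $X\to\PP^2\times T$ gives (b). By
Proposition~\ref{transfer} with $e=k=1$, it remains to show that $Z_D(L)$
is singular.

We have $H^1(T_X)=H^1(T_W)^{\jmath}\oplus H^1(T_T)$. Contraction with the
volume form identifies the first summand with the anti-invariant part
$H^{2,1}(W)^-$. The blow-up formula gives
$$
H^3(W)=\bigl(H^2(\Sigma)^-\otimes H^1(A)\bigr)\oplus H^1(C)^{\oplus4},
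$$
and $\jmath$ acts on the two summands by $-1$ and $+1$. Hence
$$
H^{2,1}(W)^-=\bigl(H^{1,1}(\Sigma)^-\otimes H^{1,0}(A)\bigr)\oplus
\bigl(H^{2,0}(\Sigma)\otimes H^{0,1}(A)\bigr).
$$
Varying the sextic gives all $19$ polarized first-order deformations of
$\Sigma$, which account for the first summand. Varying $A$ gives the second.
So the parameter space of triples $(\Phi,A,T)$ maps submersively to
$\Kur(X)$, and we may work on that space.

\begin{step}
A quadratic obstruction.
\end{step}
The preimage of $Z_D(L)$ is defined by the functions
$$
\Psi_q(\Phi',s)=\int_C\Res\frac{q\,\Omega_0}{\Phi'}\wedge(\omega+s\bar\omega),
$$
where $q$ runs over the cubics, $\Phi'$ is near $\Phi$, and $s$ is the period
coordinate on $\Kur(T)$. For a sextic $g$, the first two derivatives of
$\Res(q\,\Omega_0/(\Phi-tg))$ at $t=0$ are $\Res(qg\,\Omega_0/\Phi^2)$ and
$2\Res(qg^2\Omega_0/\Phi^3)$. We use two standard facts
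\cite{CG80}, \cite[II, Chapter~6]{Voi03}:
\begin{enumerate}[(i)]
\item for a form $P$ of degree $9$, the number
$\int_C\Res(P\,\Omega_0/\Phi^2)\wedge\omega$ is a fixed nonzero multiple of
the coefficient of $x^4y^4z^4$ in $Pz^3$;
\item for a form $P$ of degree $10$, one has
$2\Res(P\,\Phi_z\,\Omega_0/\Phi^3)=\Res(P_z\,\Omega_0/\Phi^2)$.
\end{enumerate}

Take $g=x^3yz^2+y^3z^3$ and $q_0=xz^2$. Since $z^2$ divides $g$, fact (i)
shows that every $\Psi_q$ has zero derivative along $g$. So $g$ is a tangent
vector to the Hodge locus. Since $z^2$ divides $q_0$, all first derivatives
of $\Psi_{q_0}$ in $\Phi'$ vanish. Its derivative in $s$ is
$\int_C\omega_{q_0}\wedge\bar\omega$. This vanishes too, because
$\omega_{q_0}$ and $\omega$ have different eigenvalues under
$x\mapsto\exp(\pi i/3)x$. Thus $d\Psi_{q_0}=0$ at the origin.

On the other hand, $q_0g^2=P\,\Phi_z$, where
$$
6P=x^7y^2z+2x^4y^4z^2+xy^6z^3 .
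$$
The coefficient of $x^4y^4z$ in $P_z$ is $2/3$. By (i) and (ii), the second
derivative of $\Psi_{q_0}$ along $g$ is nonzero. So $\Psi_{q_0}$ vanishes on no
curve with tangent vector $g$, and the Hodge locus is singular.
\end{proof}

\end{document}
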